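\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\om}{\omega}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Genealogies of Symbiotic Branching]{Continuum Space Limit of the Genealogies of Mutually Catalytic and Symbiotic Branching on $\Z$}
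\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diffusive scaling limit of the genealogies of symbiotic branching on $\Z$, for every correlation $\vr\in(-1,1)$, when the two types start on opposite half-lines. The case $\vr=0$ is mutually catalytic branching, for which Greven, Sun and Winter asked for such a limit. The limiting ancestral lines are diffusions in a random environment. They are reflected at the interface between the types, and they coalesce only on this interface. There is a phase transition at the mutually catalytic point. For $\vr\le0$, two lines merge at their first simultaneous visit to the interface, and all mergers are binary. For $\vr>0$, the populations are renewed by atoms with a stable size distribution of index $\pi/\arccos(-\vr)$. Lines merge exactly when they enter the same atom, and mergers of every order occur.
\end{abstract}

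\maketitle

\section{Introduction and main results}

Greven, Sun and Winter \cite{GSW} showed that the genealogies of interacting Fleming-Viot processes on $\Z$ converge under diffusive scaling to a functional of the Brownian web. In their model every colony has constant size, so ancestral lines are autonomous coalescing random walks. They asked for the corresponding limits, possibly with ancestral paths as marks, when population sizes fluctuate, and in particular for mutually catalytic branching. We answer this question for the whole family of symbiotic branching models, in the classical setting of a single interface.

\subsection{Background and overview}

In symbiotic branching two types migrate, and each branches at a rate proportional to the local mass of the other. The two branching noises have correlation $\vr$. For $\vr=0$ this is the mutually catalytic model of Dawson and Perkins \cite{DP}.

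\step{Summary of results.} For every $\vr\in(-1,1)$ we prove the following.
\begin{itemize}
\item[(1)] The genealogy of any finite sample converges, jointly with its ancestral paths and the population masses. The limit does not depend on the branching rate. See Theorem~\ref{T:conv}.
\item[(2)] The limit is described explicitly, and it is not the Brownian web. Given the masses, ancestral lines are reflected diffusions that cross each other freely away from the interface.
\item[(3)] Mergers are binary if $\vr\le0$, and multiple mergers occur if $\vr>0$, although the lattice model has only binary mergers. See Theorem~\ref{T:phase}.
\end{itemize}
As a preparation we construct the limit of the masses in Theorem~\ref{T:env}.

\step{History of the problem.} Symbiotic branching was introduced by Etheridge and Fleischmann \cite{EF}, and \cite{BO} is a survey. The work on its scaling limit has concerned the masses. For $\vr=-1$ and $u+v=1$ they form a stepping stone model, and Tribe \cite{Tr} showed in continuous space that the interface becomes a Brownian motion. For $\vr<0$, Blath, Hammer and Ortgiese \cite{BHO} constructed the limit of the continuous-space model, and proved path continuity when $\vr<-1/\sqrt2$. Also for $\vr<0$, Hammer and Ortgiese \cite{HO} obtained this limit from the infinite rate lattice model, and showed that the order of types is preserved and that the interface is a single point at fixed times. See also \cite{HOV}. Thus parts of Theorem~\ref{T:env} are known for $\vr<0$. Those proofs need second moment bounds that are uniform in the scaling, and such bounds fail for $\vr\ge0$.

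Continuum limits of genealogies have been obtained for ancestral lines on oriented percolation clusters \cite{BGS}, where the limit is again the Brownian web, and for hierarchical Cannings processes \cite{GdH}. The difficulty in the present model is that the environment of the ancestral lines stays random on all scales. It degenerates exactly where the lines interact.

We use several ideas from elsewhere. Uniqueness of the masses comes from Mytnik's self-duality \cite{My,EF} together with separation of types, as in \cite{KM,BHO}. Brownian motion in a cone was used for these models in \cite{DP,BDE}, and tightness through a time change goes back to Kurtz \cite{Ku}. Our path weights are a form of the many-to-few formula \cite{HR}. The threshold $\vr=0$ and the stable index are those of the cone points of planar Brownian motion \cite{LG}. The link between stable branching and multiple mergers is familiar from \cite{BBC}.

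\step{Open problems.} We do not treat initial states with several interfaces, such as constant densities. We use nearest-neighbour migration through stochastic monotonicity, and we expect the same limit for other centred finite-range kernels. Our convergence concerns finitely many sampling times, and we do not formulate a martingale problem for the evolving tree.

\subsection{Symbiotic branching and its genealogies}\label{S:model}

Fix $\gamma>0$ and $\vr\in(-1,1)$. The model is a nonnegative solution of
\[
\begin{aligned}
du_t(i)&=\tfrac12\Delta u_t(i)\,dt+\sqrt{\gamma u_t(i)v_t(i)}\,dB^1_t(i),\\
dv_t(i)&=\tfrac12\Delta v_t(i)\,dt+\sqrt{\gamma u_t(i)v_t(i)}\,dB^2_t(i),\qquad i\in\Z.
\end{aligned}
\]
Here $\Delta$ is the discrete Laplacian, and the pairs $(B^1(i),B^2(i))$ are independent pairs of standard Brownian motions with correlation $\vr$. Weak solutions exist for bounded initial data. They have finite second moments and continuous paths in the space of tempered configurations, or of rapidly decreasing ones if the initial data have finite support \cite{DP,EF,BDE}.

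Fix bounded measurable functions $u_0,v_0\ge0$ on $\R$ with
\[
u_0=0\text{ on }[0,\infty),\qquad v_0=0\text{ on }(-\infty,0),\qquad \textstyle\int u_0=\int v_0=\infty .
\]
The main example is the pair of complementary Heaviside functions. The $n$-th system starts at site $i$ from the averages of $u_0$ and $v_0$ over $[i/n,(i+1)/n)$. We put $u^n_t(x)=u_{n^2t}(nx)$ for $x\in n^{-1}\Z$, and identify $u^n_t$ with the measure $n^{-1}\sum_xu^n_t(x)\delta_x$. We define $v^n$ likewise, and write $X^n=(u^n,v^n)$.

Within each type the model is neutral. Given the masses, family frequencies therefore follow a time-inhomogeneous Fleming-Viot dynamics, and the genealogy is the dual coalescent; compare \cite{DK}. We take this as the definition. Given $X^n$, an ancestral line of type $u$ that is at $x$ at time $r$ jumps, backward in time, to each neighbour $y$ at rate
\[
\tfrac{n^2}{2}\,u^n_r(y)/u^n_r(x).
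\]
Two lines of type $u$ at the same site $x$ merge at rate $n^2\gamma v^n_r(x)/u^n_r(x)$. For type $v$, exchange $u$ and $v$. Section~\ref{S:weights} shows that the zeros of $u^n$ cause no problem.

Let $w=1/\cosh$. We sample finitely many individuals of prescribed types at prescribed times $t_i>0$. Given $X^n$, their positions are independent, with law proportional to $wu^n_{t_i}$ or $wv^n_{t_i}$. Their genealogy can be built as follows. Run conditionally independent \emph{free lines} $\om^{n,i}$ on $[0,t_i]$, without merging. Give each pair of the same type a clock that rings at the merger rate, and let $T^n_{ij}$ be the largest time at which it rings, or $0$ if there is none. Now go backward in time. If two lines $i<j$ still follow their own free paths at time $T^n_{ij}>0$, then $j$ and all lines attached to it follow $i$ from then on.

\subsection{The limiting environment}

Let $E_w$ be the space of pairs $(\mu,\nu)$ of measures on $\R$ with $\ip{\mu+\nu,w}<\infty$, with the topology of weak convergence of $(w\mu,w\nu)$. Let $\mathcal D_w=\{w\psi:\psi\in C_b^\infty\}$. We describe the limit in an intrinsic time $s$, which counts both real time and branching.

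\begin{definition}\label{D:sol}
A \emph{solution} consists of continuous adapted processes $(\mu_s,\nu_s)\in E_w$, $\tau_s$ and $\Lambda_s$. Here $\tau$ is nondecreasing from $0$ to $\infty$, and $\Lambda_s=\Lambda([0,s]\times\cdot)$ for a random measure $\Lambda$. We require:
\begin{itemize}
\item[(i)] $\tau_s+\lambda_s=s$, where $\lambda_s=\ip{\Lambda_s,w^2}$.
\item[(ii)] For $\phi\in\mathcal D_w$, the process $M_s(\phi)=\ip{\mu_s-\mu_0,\phi}-\frac12\int_0^s\ip{\mu_r,\phi''}\,d\tau_r$ and its analogue $N_s(\phi)$ for $\nu$ are martingales. Both have bracket $\ip{\Lambda_s,\phi^2}$, and the covariation of $M(\phi)$ and $N(\psi)$ is $\vr\ip{\Lambda_s,\phi\psi}$.
\item[(iii)] $\mu_s$ and $\nu_s$ are mutually singular for $d\tau$-almost every $s$.
\end{itemize}
The real-time process is $X_t=(u_t,v_t)=(\mu_{\sigma_t},\nu_{\sigma_t})$, where $\sigma_t=\inf\{s:\tau_s>t\}$.
\end{definition}

\begin{theorem}[Limiting environment]\label{T:env}
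\leavevmode
\begin{itemize}
\item[(a)] A solution starting from $(u_0,v_0)$ exists, and the law of $X$ is unique. The finite-dimensional distributions of $X^n$ converge to those of $X$.
\item[(b)] There is a process $(I_t)_{t>0}$, locally H\"older of every order below $1/2$, with $\supp u_t=(-\infty,I_t]$ and $\supp v_t=[I_t,\infty)$ for all $t>0$. On $D=\{(t,x):t>0,\ x<I_t\}$, $u$ has a smooth positive density that solves the heat equation. The same holds for $v$ to the right of $I$.
\end{itemize}
\end{theorem}

\subsection{Convergence of rescaled genealogies}

Given $X$ and $(s,y)\in D$, let $\hat P_{s,y}$ be the law of the forward diffusion
\begin{equation}\label{e:Y}
dY_r=dB_r-\partial_x\log u_r(Y_r)\,dr,\qquad Y_s=y,
\end{equation}
sent to $+\infty$ once it has left every compact subset of $D$. For $y\ge I_s$ put $Y\equiv+\infty$. The limiting free line of type $u$ is the backward Markov process with transition probabilities
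\begin{equation}\label{e:Q}
Q_{t,x}(\om_s>y)=\hat P_{s,y}(Y_t\le x),\qquad 0<s<t,\ x<I_t .
\end{equation}
This is Siegmund's duality \cite{Si} between absorption and reflection. In words, $\om$ is the diffusion with drift $\partial_x\log u$ in $D$, reflected at $I$. Lines of type $v$ are defined symmetrically.

Let $\CT=(0,\infty)$ if $\vr\le0$, and let $\CT$ be the set of jump times of $X$ if $\vr>0$.

\begin{theorem}[Convergence of rescaled genealogies]\label{T:conv}
For every finite sample, the following convergences in distribution hold jointly with each other and with Theorem~\ref{T:env}(a).
\begin{itemize}
\item[(a)] The free lines converge in the Skorohod topology to continuous paths $\om^i$. Given $X$, these are independent and have the transition probabilities \eqref{e:Q}, with starting points sampled from $wu_{t_i}$ or $wv_{t_i}$.
\item[(b)] For individuals of the same type, $T^n_{ij}$ converges to
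\begin{equation}\label{e:T}
T_{ij}=\sup\{r\in\CT:\ r\le t_i\wedge t_j,\ \om^i_r=\om^j_r=I_r\},\qquad\sup\emptyset=0.
\end{equation}
If $T_{ij}>0$, the supremum is attained.
\item[(c)] The ancestral paths and all pairwise coalescence times converge. The limit is built from $(\om^i)$ and $(T_{ij})$ as in Section~\ref{S:model}, where lines that merge at the same moment all follow the one with the lowest index.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem gives convergence of the marked distance matrix distributions, with ancestral paths as marks. The limit does not lie in the state space of \cite{GSW}. A sampled line stays away from the interface for a positive time, during which it merges with no other line. So the tree has dust, as in \cite{Gu}.
\end{remark}

\subsection{The phase transition}

Put $\theta=\arccos(-\vr)$ and $p=\pi/\theta$. Then $p>1$, and $p<2$ exactly when $\vr>0$.

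\begin{theorem}[Binary versus multiple mergers]\label{T:phase}
Two individuals of the same type, sampled at the same time, coalesce with positive probability in the limit. Moreover:
\begin{itemize}
\item[(a)] If $\vr\le0$, then $X$ is continuous, and almost surely no three ancestral lines merge at once.
\item[(b)] If $\vr>0$, then $X$ almost surely jumps in every interval $(0,t]$. Each jump adds an atom $m\delta_{I_r}$ to exactly one type. For either type, the point process of the pairs $(r,m)$ has compensator $\ell(dr)\,m^{-1-p}\,dm$, with the same predictable measure $\ell$. For every $k\ge3$ there is $t>0$ such that, with positive probability, $k$ individuals sampled at time $t$ coalesce in a single $k$-fold merger.
\end{itemize}
\end{theorem}

\subsection{Outline}

Section~\ref{S:env} treats the masses. In Section~\ref{S:lines} we identify the free lines, using the fact that the mass between the diffusion \eqref{e:Y} and the interface is a martingale. In Section~\ref{S:coal} we identify the coalescence times. The main point there is that two lines which have not merged cannot visit the interface together at a time in $\CT$. Section~\ref{S:phase} proves Theorem~\ref{T:phase}, and the appendix collects facts on Brownian motion in cones.

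We write $P_t$ for the heat semigroup and $g_t$ for its kernel. Constants $C$ may depend on fixed parameters and on localization constants $K$, but never on $n$.

\section{Proof of Theorem~\ref{T:env}}\label{S:env}

We extend $M$ and $N$ to martingale measures in the usual way. Put $Z_s=\mu_s+e^{i\theta}\nu_s$, and let $\CK$ be the closed cone $\{0\le\arg z\le\theta\}$. Suppose that $\phi_r\ge0$ solves the backward heat equation. Since $1+2\vr e^{i\theta}+e^{2i\theta}=0$, the process $\ip{Z_s,\phi_{\tau_s}}$ is a conformal local martingale in $\CK$, so Lemma~\ref{L:cone} applies to it.

In Sections~\ref{S:tight} and~\ref{S:uniq} we also use the weight $1/w$ in place of $w$. The estimates only need that each derivative of the weight is bounded by a multiple of the weight.

\subsection{Tightness}\label{S:tight}

On the lattice put $\Lambda^n(dt,\{x\})=\gamma u^n_t(x)v^n_t(x)\,dt$, and take $\sigma^n_t=t+\ip{\Lambda^n_t,w^2}$ as the new time. This gives processes $(\mu^n,\nu^n,\tau^n,\Lambda^n)$ that satisfy (i) and (ii) of Definition~\ref{D:sol}, with $\frac12\phi''$ replaced by
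\[
A_n\phi(x)=\tfrac{n^2}2\big(\phi(x+\tfrac1n)+\phi(x-\tfrac1n)-2\phi(x)\big).
\]

\begin{lemma}[A priori bounds]\label{L:apriori}
Consider a solution or a lattice system with $\ip{\mu_0+\nu_0,w}\le K$. All moments of $\sup_{s\le K}\ip{\mu_s+\nu_s,w}$ are bounded uniformly in $n$, and
\begin{equation}\label{e:fourier}
\E\int_0^K|\widehat{w\mu_s}(\xi)|^2\,d\tau_s\le\frac{C}{1+\xi^2},
\end{equation}
where $|\xi|\le\pi n$ in the lattice case. The same holds for $\nu$.
\end{lemma}

\begin{proof}
The first claim follows from Gronwall's lemma, because $|A_nw|\le Cw$ and the bracket of $M(w)$ is at most $K$. It implies \eqref{e:fourier} for $|\xi|\le1$.

For $|\xi|>1$ let $\phi=we^{i\xi\cdot}$. Then $A_n\phi=-\kappa\phi+\psi$, with $\kappa=n^2(1-\cos(\xi/n))\ge\xi^2/5$ and $|\psi|\le C|\xi|w$. For a solution the same holds with $\kappa=\xi^2/2$. It\^o's formula for $|y|^2$, where $y=\ip{\mu,\phi}$, gives
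\[
2\kappa\,\E\!\int_0^K\!|y|^2d\tau\le C+2\,\E\!\int_0^K\!|y|\,|\ip{\mu,\psi}|\,d\tau\le C+\kappa\,\E\!\int_0^K\!|y|^2d\tau+\frac{C\xi^2}{\kappa}.\qedhere
\]
\end{proof}

In particular, for a solution, $w\mu$ and $w\nu$ have densities in $L^2(d\P\,d\tau\,dx)$ on $s\le K$. Condition (iii) says that the product of these densities vanishes.

\begin{proposition}[Tightness]\label{P:tight}
If the initial states converge in $E_w$, then $(\mu^n,\nu^n,\tau^n,w^2\Lambda^n)$ is tight for locally uniform convergence, and every limit point is a solution.
\end{proposition}

\begin{proof}
For $\phi\in\mathcal D_w$, the bracket of $\ip{\mu^n,\phi}$ is Lipschitz in $s$, and its drift is controlled by Lemma~\ref{L:apriori}. The processes $\tau^n$ and $w^2\Lambda^n$ are Lipschitz. So we only have to exclude escape of mass to infinity.

Let $\chi$ be a smooth cutoff, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\phi_L=w(\chi(\cdot/L)+1/L)$. Then $|A_n\phi_L|\le C\phi_L$ uniformly in $L\ge1$, so $e^{-C\tau^n}\ip{\mu^n,\phi_L}$ is a nonnegative supermartingale. Its initial value tends to $0$ as $L\to\infty$, uniformly in $n$. Hence $\sup_{s\le K}\ip{\mu^n_s,\phi_L}$ tends to $0$ in probability, uniformly in $n$. So do $\sup_{s\le K}|M^n_s(\phi_L)|$ and the bracket $\ip{\Lambda^n_K,\phi_L^2}$. This proves tightness, and (i) and (ii) pass to the limit.

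If the limit $\tau$ were bounded, the supermartingale $e^{-\tau}\ip{\mu,w}$ would keep $M(w)$ bounded. Then $\lambda_\infty<\infty$, contradicting (i). Finally, Parseval's identity gives
\[
\frac1{2\pi}\int_0^Kd\tau^n\int_{|\xi|\le\pi n}\widehat{w\mu^n}\;\overline{\widehat{w\nu^n}}\,d\xi=\frac{\lambda^n_K}{n\gamma}\le\frac K{n\gamma}.
\]
By \eqref{e:fourier}, the frequencies $|\xi|>L$ contribute $O(1/L)$ in $L^1$. Letting $n\to\infty$ and then $L\to\infty$ gives (iii).
\end{proof}

\subsection{Uniqueness}\label{S:uniq}

Write $X_{0-}=(\mu_0,\nu_0)$ and $\sigma_{0-}=0$.

\begin{proposition}[Uniqueness]
The law of $X$ is determined by that of $X_{0-}$.
\end{proposition}

\begin{proof}
A solution restarted at $\sigma_t$ is a solution, also after conditioning on an event in $\CF_{\sigma_t}$. By the argument of \cite[Theorem~4.4.2]{EK}, it suffices to treat one-dimensional distributions. By conditioning we may assume that $\ip{\mu_0+\nu_0,w}$ is bounded.

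Let $\tilde X$ be an independent solution for the weight $1/w$, started from a pair of nonnegative functions in $C_c^\infty$. It exists by Proposition~\ref{P:tight}. For $\eps\le1$ and $|a|\le1$ put $g=g_\eps(\cdot-a)$ and $c=e^{i\theta/2}$. Define
\[
\Gamma_g=\ip{\mu,\,c\,g*\tilde\mu+\bar c\,g*\tilde\nu}+\ip{\nu,\,\bar c\,g*\tilde\mu+c\,g*\tilde\nu},\qquad H=e^{-\Gamma_g}.
\]
Then $|H|\le1$. For fixed $(\tilde\mu,\tilde\nu)$, It\^o's formula shows that $H$ has compensator
\[
-\tfrac12\int H\,\Gamma_{g''}\,d\tau+2(1-\vr^2)\int H\,(g*\tilde\mu)(g*\tilde\nu)\,d\Lambda .
\]
The symmetric statement holds for $\tilde X$, with the same first integrand.

Put $F(t,r)=\E[H(X_t,\tilde X_r);\,\sigma_t<K,\,\tilde\sigma_r<K]$. Then
\begin{multline*}
\int_0^T[F(t,0-)-F(0-,t)]\,dt\\
=\int_0^T[F(T-r,r)-F(0-,r)]\,dr-\int_0^T[F(t,T-t)-F(t,0-)]\,dt .
\end{multline*}
Apply the compensator formula, stopped at intrinsic time $K$, to both differences on the right. The two $\Gamma_{g''}$ terms give the same integral over $\{t+r\le T\}$ and cancel. What remains is bounded by $T\P(\sigma_T\ge K)+T\P(\tilde\sigma_T\ge K)+2e(a)+2\tilde e(a)$. Here
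\[
e(a)=\E\int_0^Kd\tilde\tau_r\int_{[0,K]\times\R}(g*\tilde\mu_r)(g*\tilde\nu_r)\,d\Lambda,
\]
and $\tilde e(a)$ is the symmetric term. Averaging over the shift $a$ decouples the two processes:
\[
\int_{-1}^1e(a)\,da\le CK\,\E\int_0^Kd\tilde\tau_r\int w^{-2}\,P_\eps\tilde\mu_r\,P_\eps\tilde\nu_r\,dy .
\]
As $\eps\to0$ this tends to $0$, by the $L^2$ bound and (iii). The same holds for $\tilde e$. Letting $K\to\infty$ afterwards gives
\[
\lim_{\eps\to0}\int_{-1}^1\Big|\int_0^T\E\big[H(X_t,\tilde X_{0-})-H(X_{0-},\tilde X_t)\big]dt\Big|\,da=0 .
\]
The second term is the same for all solutions with the given initial law. By continuity in $a$ and right-continuity in $t$, so is $\E H(X_t,\tilde X_{0-})$ at $\eps=a=0$. As $\tilde X_{0-}$ varies, these functions separate points and are closed under products and conjugation. Hence they determine the law of $X_t$.
\end{proof}

\subsection{The interface}

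From now on the solution starts from $(u_0,v_0)$. Let $k$ be bounded, continuous and piecewise linear with finitely many kinks. Put $G(x,y)=w(x)w(y)k(x-y)$. For $\eta,\eta'\in\{\mu,\nu\}$,
\begin{equation}\label{e:tanaka}
\begin{aligned}
d\ip{\eta\otimes\eta',G}={}&\Big[\int k''(dz)\int(w\eta)(y+z)\,(w\eta')(y)\,dy+\ip{\eta\otimes\eta',G_1}\Big]d\tau\\
&+c\,k(0)\,d\lambda+d\CM .
\end{aligned}
\end{equation}
Here $c=1$ for equal types and $c=\vr$ otherwise. The function $G_1$ satisfies $|G_1(x,y)|\le w(x)w(y)(|k(z)|+|zk'(z)|)$ with $z=x-y$. The martingale $\CM$ is the integral of $\ip{\eta',G(x,\cdot)}$ against the martingale measure of $\eta$, plus the symmetric term. For smooth $k$ this is the product rule, extended by approximating $G$ with sums of products. The general case follows by mollification, because $w\mu$ and $w\nu$ are in $L^2(d\tau\,dx)$.

\begin{proof}[Proof of Theorem~\ref{T:env}(b)]
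\leavevmode

\step{Step 1 (Order and survival).} Take $k(z)=z^+\wedge1$ in \eqref{e:tanaka}. By (iii), $e^{-2\tau}\ip{\mu\otimes\nu,G}$ is a nonnegative supermartingale. It starts at $0$, so
\[
I^-_s:=\sup\supp\mu_s\le I^+_s:=\inf\supp\nu_s\qquad\text{for all }s.
\]
The martingale $\theta^{-1}\arg\ip{Z_s,g_{t+1-\tau_s}(x-\cdot)}$ shows that $\P(v_t=0)$ is at most $1-\theta^{-1}\arg P_{t+1}Z_0(x)$. This tends to $0$ as $x\to\infty$. Extinction is permanent, so $\nu_s\ne0$ for all $s$, and likewise $\mu_s\neq0$. Since $I^-$ is lower and $I^+$ is upper semicontinuous, both are bounded on compact intervals.

\step{Step 2 (No gap, and H\"older continuity).} Fix $K$ and $\eps\in(0,\frac12)$. Let $h=2^{-m}$ and $R=h^{1/2-\eps}$. For $jh\in[1/K,K]$ and $x\in h\Z\cap[-K,K]$, consider
\[
U_s+e^{i\theta}V_s=\ip{Z_s,g_{(j+2)h-\tau_s}(x-\cdot)},\qquad\tau_s\le(j+1)h.
\]
Its starting point is bounded away from $0$. Suppose that the weighted masses and $|I^\pm|$ stay below $K$, and that $\tau_s\in[jh,(j+1)h]$. Put $\delta=C\exp(-h^{-2\eps}/9)$. If $x\ge I^-_s+R$ then $U_s\le\delta$, and if $x\le I^+_s-R$ then $V_s\le\delta$.

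By Lemma~\ref{L:cone}(iii), the probability that $U$ and $V$ both reach $[0,\delta]$ is at most $C\sqrt\delta$. This is summable over $j$, $x$ and $m$. By Borel-Cantelli, for all small $h$,
\[
I^+_{s'}-I^-_s\le2R+h\qquad\text{whenever }\tau_s,\tau_{s'}\in[jh,(j+1)h].
\]
So $I^-=I^+$ once $\tau>0$, and the common value is a locally H\"older function $I$ of real time. While $\tau=0$ the supports cannot grow, because $\ip{\mu,\phi}$ and $\ip{\nu,\phi}$ are then nonnegative martingales for $\phi\ge0$. We put $I_0=0$.

\step{Step 3 (The bulk).} On an open set where $\nu$ vanishes, $N$ has no increments, so $\Lambda$ does not charge the set. The same applies to $\mu$. Hence
\begin{equation}\label{e:supp}
\Lambda\text{ is carried by }\{(s,x):x=I_{\tau_s}\}.
\end{equation}
Thus $u$ solves the heat equation in $D$ weakly, and is smooth there. On a half-line to the left of $\inf_{r\le t}I_r$, it dominates the Dirichlet heat flow of $u_0$. So $u>0$ in $D$ by the strong maximum principle. We also obtain
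\begin{equation}\label{e:infmass}
\lim_{x\to-\infty}\ \inf_{r\le t}u_r((x,I_r))=\infty .\qedhere
\end{equation}
\end{proof}

\subsection{Atoms}

Call a maximal interval $[s_1,s_2]$ with $s_1<s_2$ \emph{frozen} if $\tau$ is constant on it. Atoms can only sit at the interface. Write
\[
z_s=\alpha_s+e^{i\theta}\beta_s=Z_s(\{I_{\tau_s}\}),\quad A_s=w(I_{\tau_s})^2(\alpha_s^2+\beta_s^2),\quad B_s=w(I_{\tau_s})^2\alpha_s\beta_s .
\]
For $\eps>0$, a \emph{trial} is the first time in a frozen interval at which $A=\eps^2$. Let $S_1<S_2<\cdots$ be the trials, which are stopping times. Let $S_k'$ be the end of the frozen interval containing $S_k$, and put $N_\eps=\#\{k:S_k<K\}$.

\begin{lemma}[Frozen intervals]\label{L:atoms}
\leavevmode
\begin{itemize}
\item[(a)] $A_s=0$ unless $s\in(s_1,s_2]$ for a frozen interval. On such an interval $Z_s=Z_{s_1}+z_s\delta_I$. The point $z_s$ is in the interior of $\CK$ for $s\in(s_1,s_2)$, and $z_{s_2}\in\partial\CK\setminus\{0\}$. For fixed $t\ge0$, almost surely $\sigma_{t-}=\sigma_t$.
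\item[(b)] $\eps^2\,\E N_\eps\to0$ as $\eps\to0$.
\item[(c)] If $\vr\le0$, there are no frozen intervals. If $\vr>0$, then $\lambda$ increases only on $\{A>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{e:tanaka} with $k(z)=(1-|z|/\delta)^+$. For equal types, the $k''$ term is
\[
-\delta^{-1}\|(w\eta)(\cdot+\delta)-w\eta\|_2^2\le0.
\]
For different types it is nonnegative, by (iii). The $G_1$ term is at most $C\delta\|w\eta\|_2\|w\eta'\|_2$. As $\delta\to0$, the left side converges for every $s$ to the contribution of the atoms. The martingales converge uniformly in probability, by dominated convergence. Therefore
\begin{equation}\label{e:AB}
A=2\lambda+\CM^A-D^A,\qquad B=\vr\lambda+\CM^B+D^B .
\end{equation}
The processes $D^A$ and $D^B$ are nondecreasing, start at $0$, and are constant on frozen intervals. The continuous martingales $\CM^A$ and $\CM^B$ have brackets carried by $\{A>0\}$.

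(a) We have $A=B=0$ at $s=0$ and $d\tau$-almost everywhere. By \eqref{e:AB}, $A$ has no upward jumps and $B$ has no downward jumps. A time $s>0$ outside all the intervals $(s_1,s_2]$ is a limit from the left of zeros of $A$, so $A_s=0$. A right endpoint $s_2$ is a limit from the right of zeros of $A$, so $A_{s_2+}=0$ and $B_{s_2}=0$.

On a frozen interval there is no heat flow, and by \eqref{e:supp} the noise acts only at $I$. So $Z_s=Z_{s_1}+z_s\delta_I$. From any stopping time in the interval, $z$ is a conformal local martingale in $\CK$. Its bracket is strictly increasing, because $d\lambda=ds$ there. The remaining claims follow from Lemma~\ref{L:cone}(i). For the last one, note that $\sigma_{t-}$ is a stopping time at which $z=0$.

(b) After a trial, $z$ runs until it leaves the interior of $\CK$. So $A_{S'_k}\ge\eps^2/4$ with conditional probability at least some $c>0$. Hence
\[
\tfrac c4\,\eps^2\,\E N_\eps\le\eps^2+\E\sum_{s_2<K}\min(A_{s_2},\eps^2).
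\]
Each $A_{s_2}$ is a jump of $D^A$, and $\E D^A_K\le2K$. Dominated convergence gives (b).

(c) Let $O_\eps=\bigcup_k(S_k,S_k']$. Since $B_{S'_k}=0$,
\[
\int_0^s1_{O_\eps}(\vr\,d\lambda+d\CM^B)=B_s1_{O_\eps}(s)-\sum_{S_k<s}B_{S_k}.
\]
For $s\le K$ the sum is at most $\eps^2N_\eps$. Moreover $1_{O_\eps}\to1_{\{A>0\}}$ as $\eps\to0$. Hence
\[
B=\vr\int1_{\{A>0\}}d\lambda+\CM^B,\qquad\text{and so}\qquad D^B=-\vr\int1_{\{A=0\}}d\lambda .
\]
If $\vr>0$, the second identity and $D^B\ge0$ give the claim. If $\vr\le0$, the first shows that $B$ is a nonnegative supermartingale starting at $0$. Thus $B\equiv0$, and by (a) there is no frozen interval.
\end{proof}

For fixed $t$, $\sigma$ is almost surely continuous at $t$. So along any convergent subsequence in Proposition~\ref{P:tight}, we have $\sigma^n_t\to\sigma_t$ and $X^n_t\to X_t$ jointly with the rest. Together with uniqueness, this proves Theorem~\ref{T:env}(a).

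\section{Proof of convergence of the free lines}\label{S:lines}

We treat type $u$. Type $v$ follows by reflection.

\subsection{Path weights}\label{S:weights}

In this subsection we work on the lattice and drop the index $n$. Let $m(x)$ be the martingale part of $u(x)$. Its bracket increases at rate $n^2\gamma u(x)v(x)$. For a nearest-neighbour path $\om$, let $\CE_{s,\cdot}(\om)$ be the stochastic exponential of $\int_s^\cdot dm_r(\om_r)/u_r(\om_r)$. We set it to $0$ from the first time that $u_r(\om_r)=0$.

Let $\W_{t,x}$ be the law of the walk with generator $A_n$, run backward from $(t,x)$. Let $Q_{t,x}$ be the law of the free line. For the moment, discard paths that explode or reach a zero of $u$. On $[s,t]$ we then have
\begin{equation}\label{e:weights}
u_t(x)\,Q_{t,x}(d\om)=u_s(\om_s)\,\CE_{s,t}(\om)\,\W_{t,x}(d\om).
\end{equation}
Indeed, let $q_r(x)$ be the total jump rate of the line at $x$. Then $A_nu/u=q-n^2$. So on a holding interval $[a,b]$ at $x$,
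\[
\exp\Big(-\int_a^bq_r(x)\,dr\Big)\frac{u_b(x)}{u_a(x)}=e^{-n^2(b-a)}\CE_{a,b},
\]
and the remaining ratios cancel against the jump rates.

This formula also shows that $\CE$ is a true martingale on each holding interval, provided $u$ is positive on arrival. That holds for almost every path which still has positive weight. Indeed, $u(x)$ has no local time at $0$, because its bracket grows at rate $O(u(x))$. So at almost every time when $u(x)=0$, the drift vanishes and the neighbours of $x$ are empty too.

Taking expectations in \eqref{e:weights} now shows that almost surely no path is discarded. It also gives, for path functionals $\Xi\ge0$ and a line sampled at time $t$,
\begin{equation}\label{e:annealed}
\E\big[\ip{u_t,w}\,\Xi(\om)\big]=\frac1n\sum_xw(x)\,\W_{t,x}\big[u_0(\om_0)\,\Xi(\om)\big].
\end{equation}

For $k$ lines, the weight of the event that no clock rings is
\begin{equation}\label{e:Ek}
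\CE^{(k)}=\prod_i\CE(\om^i)\,\exp\Big(-\sum_{i<j}\int1_{\{\om^i_r=\om^j_r\}}\,n^2\gamma\frac{v_r}{u_r}(\om^i_r)\,dr\Big).
\end{equation}
The exponential factor compensates the covariations of the $\CE(\om^i)$ exactly. So for fixed paths, $\CE^{(k)}$ is a nonnegative local martingale, and hence a supermartingale.

\subsection{Identification of the limit}

\begin{proposition}\label{P:lines}
Theorem~\ref{T:conv}(a) holds. The limiting lines of type $u$ satisfy $\om_r\le I_r$ for all $r$, and are H\"older of every order below $1/2$.
\end{proposition}

\begin{proof}
\leavevmode

\step{Step 1 (Tightness).} The masses $\ip{u^n_t,w}$ converge to a strictly positive limit. By \eqref{e:annealed} and Donsker's theorem, the free lines are tight. Their limits are absolutely continuous with respect to a Wiener measure, which gives the H\"older property. The conditional laws of the lines given $X^n$ are then tight as random measures. It suffices to show that every limit of these conditional laws is the function of $X$ given by \eqref{e:Q}.

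\step{Step 2 (Tracers).} Fix times $0<r_1<\dots<r_m=s<t$. Take smooth nondecreasing functions $\varphi_i:\R\to[0,1]$ that vanish near $-\infty$. For $r\ge s$ put
\[
f^n_r(x)=Q^n_{r,x}\Big[\prod_i\varphi_i(\om_{r_i})\Big].
\]
The measures $f^n_tu^n_t$, for all such choices, determine the conditional law of a line sampled at time $t$. Nearest-neighbour chains are stochastically monotone, so $f^n_r$ is nondecreasing in $x$.

By \eqref{e:weights} and the stochastic Fubini theorem, the tracer $f^nu^n$ solves the lattice heat equation with noise $f^n\,dm$. Its bracket measure is at most $\Lambda^n$. As in Proposition~\ref{P:tight}, it is tight jointly with the environment. Take a limit $fu$. By \eqref{e:supp} it solves the heat equation in $D\cap\{r>s\}$. So $f$ is smooth there, nondecreasing in $x$, and
\[
\partial_rf=\tfrac12f''+bf',\qquad b=\partial_x\log u .
\]
Nonnegative local martingales are supermartingales, so
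\begin{equation}\label{e:upper}
\E\ip{f_tu_t,w}\le\E\ip{f_su_s,P_{t-s}w}.
\end{equation}
By induction on $m$, $f_s$ is a function of $X$ that is smooth on $(-\infty,I_s)$ and vanishes near $-\infty$. We have to show that $f_t=f^*_t$ on $(-\infty,I_t)$, where
\[
f^*_t(x)=\int_{-\infty}^{I_s}\hat P_{s,y}(Y_t\le x)\,f_s'(y)\,dy .
\]
This identity, iterated, is \eqref{e:Q} together with the Markov property.

\step{Step 3 (A lower bound).} The derivative $f'$ is a nonnegative solution of $\partial_rf'=\frac12(f')''+(bf')'$ in $D$. This is the forward equation of \eqref{e:Y}. By the maximum principle on an exhaustion of $D$, it dominates the solution killed at the boundary. Integrating in $x$ gives $f_t\ge f^*_t$.

\step{Step 4 (The mass to the right of $Y$).} Run $Y$ from $(s,y)$ with an independent Brownian motion $B$. For $\phi_r=1$ or $\phi_r=P_{t-r}w$, put
\[
\mathcal R^\phi=\int_{(Y_\tau,\infty)}\phi_\tau\,d\mu ,
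\]
viewed as a process in intrinsic time. Near $Y$, $u$ solves the heat equation. Letting $x$ denote the lower limit of the integral, its drift at fixed $x$ is $-\frac12(\phi u'-\phi'u)(x)$. The generator of $Y$ contributes $-\frac12(\phi u)'+b\phi u=\frac12(\phi u'-\phi'u)$. These cancel, so until $Y$ is killed,
\[
d\mathcal R^\phi=\int\phi\,dM-(\phi u)(Y_\tau)\,dB_\tau .
\]
Thus $\mathcal R^\phi$ is a nonnegative local martingale, and it converges at the killing time.

Taking $\phi=1$ and using \eqref{e:infmass}, we see that $Y$ does not escape to $-\infty$. So if $Y$ is killed at a time $\zeta\le t$, it comes arbitrarily close to the interface. By Lemma~\ref{L:atoms}(a), $\mu_{\sigma_{\zeta-}}$ has no atom. Hence $\mathcal R^\phi$ tends to $0$, and it remains a continuous local martingale when extended by $0$.

For $\phi_r=P_{t-r}w$ it is dominated by $\ip{\mu,\phi_\tau}$, whose supremum is integrable by Lemma~\ref{L:cone}(ii). So it is a true martingale up to $\sigma_t$. Integrating its expectation against $f'_s(y)\,dy$ gives
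\[
\E\ip{f^*_tu_t,w}=\E\ip{f_su_s,P_{t-s}w}.
\]
With \eqref{e:upper} and Step 3, this forces $f_t=f^*_t$.

Finally, \eqref{e:Q} gives $\om_r\le I_r$ for rational $r$, and hence for all $r$ by continuity.
\end{proof}

\section{Proof of convergence of the coalescence times}\label{S:coal}

Sample $k$ individuals of type $u$. Put $t=\min_it_i$ and $W=\prod_i\ip{u_{t_i},w}$. Pass to a subsequence along which the environment in intrinsic time, the free lines and the times $\sigma^n(T^n_{ij})$ converge jointly. Denote the limits of the latter by $S_{ij}$, and put $S^*=\max_{i<j}S_{ij}$. Write
\[
\bar\om_s=(\om^1_{\tau_s},\dots,\om^k_{\tau_s}),\qquad w^i_s=P_{t_i-\tau_s}w\le Cw .
\]
Let $(\CF_s)$ be the filtration of $(\mu,\nu,\tau,\Lambda)$. Since $W>0$, an event is null as soon as it has zero $W$-weighted expectation.

\subsection{Two domination inequalities}

\begin{lemma}\label{L:dom}
\leavevmode
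\begin{itemize}
\item[(a)] Let $S$ be a bounded stopping time, and let $\Xi(x_1,\dots,x_k)\ge0$ be $\CF_S\otimes\mathcal B(\R^k)$-measurable. Then
\[
\E\big[W\,\Xi(\bar\om_S);\,S^*<S,\,\tau_S<t\big]\le\E\Big[\int\Xi\prod_iw^i_S(x_i)\mu_S(dx_i);\,\tau_S\le t\Big].
\]
For $k=1$ the condition on $S^*$ is omitted.
\item[(b)] Let $\Xi_s(x_1,\dots,x_k)\ge0$ be predictable and symmetric in the $x_i$. Then
\begin{multline*}
\E\big[W\,\Xi_{S^*}(\bar\om_{S^*});\,S^*>0,\,\tau_{S^*}<t\big]\\
\le C\,\E\int\Xi_s(x,x,x_3,\dots,x_k)\,w(x)^2\Lambda(ds,dx)\prod_{i\ge3}(w\mu_s)(dx_i).
\end{multline*}
For $k=2$ the condition $\tau_{S^*}<t$ can be omitted.
\end{itemize}
\end{lemma}

\begin{proof}
First work on the lattice. Use \eqref{e:weights}, and apply optional stopping to \eqref{e:Ek} for each fixed tuple of paths. This bounds the $W$-weighted mass of tuples with no ring after a stopping time. The bound is the product measure $\prod_i w^i_S\mu_S$, with the lattice semigroup in place of $P$. This is (a).

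For (b), decompose according to the last ring in forward time, and use the same bound after it. At a site $x$, the mass $(u(x)/n)^2$ of pairs times the ringing rate $n^2\gamma v(x)/u(x)$ equals $\gamma u(x)v(x)$. This is the density of $\Lambda^n$, which gives (b).

Now let $S$ be deterministic in (a). In both parts, let $\Xi$ be a bounded continuous functional of the positions and the stopped environment, vanishing after intrinsic time $K$. The restrictions on the left are open conditions, so Fatou's lemma applies there. On the right we may pass to the limit superior by Lemma~\ref{L:apriori}. The inequalities extend to measurable $\Xi$ by a monotone class argument. A general $S$ is approximated from above by discrete stopping times.
\end{proof}

Now let $k=2$, and put $T^\infty=\tau_{S_{12}}$, the limit of $T^n_{12}$. By Lemma~\ref{L:dom}(b), \eqref{e:supp} and Lemma~\ref{L:atoms}(c),
\begin{equation}\label{e:where}
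T^\infty\in\CT\quad\text{and}\quad\om^1_{T^\infty}=\om^2_{T^\infty}=I_{T^\infty}\qquad\text{almost surely on }\{T^\infty>0\}.
\end{equation}
Theorem~\ref{T:conv}(b) follows from \eqref{e:where} and the next proposition. A simultaneous visit at time $t$ itself is impossible, because a sampled individual is not at the interface.

\begin{proposition}[Distinct lines avoid the interface]\label{P:avoid}
Almost surely there is no $r\in\CT\cap(T^\infty,t)$ with $\om^1_r=\om^2_r=I_r$.
\end{proposition}

\subsection{Proof of Proposition~\ref{P:avoid} for positive correlation}

Such an $r$ corresponds to a frozen interval that begins after $S_{12}$. For all small $\eps$, this interval contains a trial $S_j$. At that trial, $S_{12}<S_j$ and both coordinates of $\bar\om_{S_j}$ equal $I_r$. Apply Lemma~\ref{L:dom}(a) at each trial $S_j<K$. The $W$-weighted probability that some such trial has these properties is at most
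\[
C\sum_j\E[A_{S_j};\,S_j<K]=C\eps^2\,\E N_\eps .
\]
This tends to $0$ by Lemma~\ref{L:atoms}(b). \qed

\subsection{Proof of Proposition~\ref{P:avoid} for nonpositive correlation}

The idea is that two unmerged lines at the interface are close to a line of type $v$, and three such lines are unlikely to be close. The mass of type $v$ near the interface may be very small, and Step 2 deals with this.

\step{Step 1 (Reduction to fixed times).} Fix $0<r_0<r_1<t$ and $K$. For $r\in[r_1,t]$ and small $R$, put $r'=r-R^2$. Let $\mathcal A$ be the event that $\ip{u+v,w}<K$ at the times $r_0$ and $r'$. We claim that
\begin{equation}\label{e:corner}
\E\big[W;\ \mathcal A,\ T^\infty<r_0,\ |I_r|\le K,\ \om^1_r,\om^2_r\in[I_r-R,I_r]\big]\le CR^{11/5}.
\end{equation}
Sum this over a grid of times $r$ with mesh $R^{21/10}$. The total is $O(R^{1/10})$. The paths $I$, $\om^1$ and $\om^2$ are H\"older of order $0.49$, and $0.49\cdot2.1>1$. So a simultaneous visit in $[r_1,t]$ produces one of these events for all small $R$, if $K$ is large and $T^\infty<r_0$. Thus \eqref{e:corner} implies the proposition.

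\step{Step 2 (Looking back by time $R^2$).} For $y\in R\Z$ with $|y|\le K+1$, choose continuous functions with
\[
1_{[y-2R,y]}\le\psi\le1_{[y-3R,y+R]},\qquad1_{[y+R/3,y+2R/3]}\le\phi\le1_{[y,y+R]} .
\]
For $q\in[r',r]$ put
\[
U_q=\ip{u_q,P_{r-q}\phi},\qquad V_q=\ip{v_q,P_{r-q}\phi},\qquad\Theta_q=\theta^{-1}\arg(U_q+e^{i\theta}V_q).
\]
On the lattice, use the lattice semigroup. Suppose that the event in \eqref{e:corner} occurs and $I_r\in(y-R,y]$. Then $\psi(\om^1_r)\psi(\om^2_r)=1$. Also $U_r=0<V_r$, so $\Theta_r=1$. By Fatou's lemma, the left side of \eqref{e:corner} is at most
\[
\sum_y\liminf_n\E\big[W\psi(\om^1_r)\psi(\om^2_r)\,\Theta_r;\ \mathcal A,\ T^n_{12}<r_0\big],
\]
where the expectations refer to the lattice system.

On the lattice, $\Theta$ is a martingale. Its covariation with $m(x)$ has the sign of $\vr U-V$, which is nonpositive because $\vr\le0$. Hence $\CE^{(2)}\Theta$ is a supermartingale for fixed paths. Let $G$ be the measure $u_{r'}\otimes u_{r'}$, multiplied by the conditional probability that the clock of two lines started at time $r'$ does not ring in $[r_0,r']$. Put $\bar\psi=P_{R^2}\psi$. Then each expectation above is at most
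\[
C\,\E\big[\Theta_{r'}\ip{G,\bar\psi\otimes\bar\psi};\,\mathcal A\big].
\]
Drop the index $r'$, and put $\eta=R^{7/6}$. Since $\Theta\le CV/(U+V)$ and $G\le u\otimes u$,
\begin{equation}\label{e:split}
\Theta\ip{G,\bar\psi\otimes\bar\psi}\le\frac C\eta\ip{G,\bar\psi\otimes\bar\psi}V+C\ip{u,\bar\psi}^2\frac{V}{U+V}1_{\{U+V\le\eta\}} .
\end{equation}
Fix $\eps=1/50$.

\step{Step 3 (Three lines).} The product $\ip{G,\bar\psi\otimes\bar\psi}V$ is the mass of triples of lines started at time $r'$. Two of them are unmerged lines of type $u$, and the third has type $v$. On $\mathcal A$ this mass is bounded. By Proposition~\ref{P:lines}, in the limit both lines of type $u$ stay to the left of the line of type $v$. So for every $\delta>0$, the triples that violate this order by more than $\delta$ contribute $o(1)$ as $n\to\infty$.

For the other triples, use \eqref{e:weights} on $[r_0,r']$. The product of $\CE^{(2)}$ with the weight of the third line is a supermartingale, because the covariations between the types have the sign of $\vr$. So the expected mass is at most that of three independent random walks, started from $u_{r_0}\otimes u_{r_0}\otimes v_{r_0}$ and obeying the same order constraint. Let $n\to\infty$ and then $\delta\to0$. Lemma~\ref{L:wedge} gives
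\[
\limsup_n\E\big[\ip{G,\bar\psi\otimes\bar\psi}V;\,\mathcal A\big]\le CR^{3}R^{3/2-\eps}.
\]
There are $O(1/R)$ values of $y$. So the first term of \eqref{e:split} contributes at most $CR^{7/3-\eps}$ in total.

\step{Step 4 (Small masses).} The second term of \eqref{e:split} is bounded on $\mathcal A$. By upper semicontinuity, it suffices to estimate it for the limiting environment with $\ip{u+v,w}\le K$. Comparing Gaussian tails gives $\bar\psi\le C(P_{R^2}\phi)^{1-\eps}w^\eps$. So $\ip{u,\bar\psi}\le CU^{1-\eps}$ by H\"older's inequality, and the term is at most $C\eta^{2-4\eps}(UV)^\eps$.

The two types lie on opposite sides of $I_{r'}$, so
\[
UV\le C\exp\big(-(y-I_{r'})^2/(CR^2)\big).
\]
The sum over $y$ is therefore at most $C\eta^{2-4\eps}=CR^{2.24}$. Both exponents $7/3-\eps$ and $2.24$ exceed $11/5$, which proves \eqref{e:corner}. \qed

\subsection{Proof of Theorem~\ref{T:conv}(c)}

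By parts (a) and (b) and Skorohod's representation, we may assume that the free lines and the times $T^n_{ij}$ converge almost surely. Go through the finitely many positive values $T$ of the $T_{ij}$ in decreasing order.

Among the lines that still follow their own free paths just above $T$, the relation $T_{ij}=T$ is transitive. Indeed, if $T_{ij}=T_{jl}=T$, then $T\in\CT$ and $\om^i_T=\om^l_T=I_T$. So $T_{il}\ge T$ by \eqref{e:T}. Strict inequality is impossible, since neither line has merged into another one.

Hence, for large $n$, each equivalence class merges into its lowest index during a time interval that shrinks to $\{T\}$, in whatever order its clocks ring. The limiting free paths in a class are continuous and agree at $T$. This gives the convergence of the ancestral paths and of the coalescence times. \qed

\section{Proof of Theorem~\ref{T:phase}}\label{S:phase}

\step{Step 1 (Coalescence occurs).} Almost surely $\lambda_{\sigma_t}>0$ for all $t>0$. Otherwise $u_t=P_tu_0$ would have full support, contradicting Theorem~\ref{T:env}(b).

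Suppose that two individuals sampled at time $t$ almost surely do not coalesce. Then $S_{12}=0$. Apply Lemma~\ref{L:dom}(a) with $\Xi=1$ and a deterministic $S\downarrow0$. This gives
\[
\E\ip{u_t,w}^2\le\ip{u_0,P_tw}^2=(\E\ip{u_t,w})^2 .
\]
So the uniformly integrable martingale $\ip{\mu,P_{t-\tau}w}$ is constant up to $\sigma_t$. This contradicts $\lambda_{\sigma_t}>0$.

\step{Step 2 (Proof of (a)).} By Lemma~\ref{L:atoms}, $\sigma$ is continuous and $\mu_s$ never has atoms. In particular $X$ is continuous. A merger of three or more lines requires three free lines with $T_{12}=T_{13}=T_{23}>0$, all located at the same point at that time. Apply Lemma~\ref{L:dom}(b) with $k=3$ and $\Xi=1_{\{x_1=x_2=x_3\}}$. The right side is
\[
C\,\E\int w(x)^3\mu_s(\{x\})\,\Lambda(ds,dx)=0.
\]

\step{Step 3 (The jumps for $\vr>0$).} By Step 1 and Lemma~\ref{L:atoms}, $X$ jumps in every interval $(0,t]$, and each jump is an atom of one type at the interface. Let $\mathcal N$ be the point process of the pairs $(r,y)$, where $r$ is a jump time and $y=z_{s_2}^p$. Thus $y=m^p$ for an atom of type $u$, and $y=-m^p$ for an atom of type $v$.

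Let $\Xi\ge0$ be predictable for $(\CF_{\sigma_r})$, and vanish when $|I_r|>K$. Then $\Xi_{\tau_s}$ is predictable in intrinsic time. Let $f\ge0$ be a nonzero continuous function with compact support in $\R\setminus\{0\}$. For small $\eps$, every jump counted by $\Xi f$ comes from a frozen interval with a trial. At the trials, $|z|\le C\eps$. So Lemma~\ref{L:cone}(iv) gives, as $\eps\to0$,
\[
\E\int\Xi_rf(y)\,\mathcal N(dr,dy)=(1+o(1))\int\frac{f(y)}{\pi y^2}\,dy\;\E\sum_j\Xi_{\tau_{S_j}}\operatorname{Im}z_{S_j}^p .
\]
Hence the left side divided by $\int f(y)y^{-2}dy$ does not depend on $f$. This says that the compensator of $\mathcal N$ is a predictable measure in $r$ times $y^{-2}dy$. The substitution $y=\pm m^p$ gives the stated form.

\step{Step 4 (Multiple mergers).} By Step 3, atoms of type $u$ occur. Choose $m_0>0$ and $K$ such that the first time $T$ at which a $u$-atom of mass at least $m_0$ appears satisfies $\P(\sigma_T<K)>0$. We work on this event. Let $t(h)$ be the first multiple of $h$ strictly after $T$, and measure individuals alive at that time by $wu_{t(h)}$. The estimates below are applied to each possible value of $t(h)$ and then summed.

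Fix $\delta>0$. By right-continuity, the mass within distance $\delta$ of $I_T$ has limit inferior at least $w(I_T)m_0$ as $h\to0$. We remove two parts of it.
\begin{itemize}
\item Individuals whose free line moves by more than $\delta$ during $[t(h)-h,t(h)]$. By \eqref{e:annealed}, their expected mass is $O(h^{-1}e^{-\delta^2/2h})$.
\item Individuals whose free line at time $T$ is within $2\delta$ of $I_T$, but not at $I_T$. By Lemma~\ref{L:dom}(a), their expected mass is at most
\[
C\,\E\big[(wu_T)(\{0<|x-I_T|\le2\delta\});\,\sigma_T<K\big],
\]
which tends to $0$ with $\delta$.
\end{itemize}
So, with conditional probability tending to $1$ as $h\to0$, the individuals whose free line passes through $(T,I_T)$ have mass at least $w(I_T)m_0/2$.

By Lemma~\ref{L:dom}(b), the pairs with $\sigma_T<S_{12}\le K+1$ have expected mass at most
\[
C\,\E\big[\sigma_{T+h}\wedge(K+1)-\sigma_T;\,\sigma_T<K\big]\longrightarrow0 .
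\]
Hence the mass of pairs with $T_{12}>T$ tends to $0$ in probability, while the total mass stays bounded in probability.

Fix $k$ and take $h$ small. With positive probability, there is then a positive mass of $k$-tuples whose lines all pass through $(T,I_T)$ and have no $T_{ij}>T$. For these tuples \eqref{e:T} gives $T_{ij}=T$ for all pairs. Since $t(h)$ takes countably many values, one of them is the required $t$. \qed

\appendix
\section{Brownian motion in cones}

\begin{lemma}\label{L:cone}
Let $\zeta=U+e^{i\theta}V$ be a continuous conformal local martingale in $\CK$, with $\zeta_0=z$.
\begin{itemize}
\item[(i)] $\zeta$ is a time change of a planar Brownian motion, stopped no later than its first visit to $\partial\CK$. In particular, $\zeta$ is constant if $z\in\partial\CK$, and it never reaches $0$ if $z\ne0$.
\item[(ii)] $\E\sup|\zeta|^q<\infty$ for $0<q<p$.
\item[(iii)] For $z\ne0$, $\Theta=\theta^{-1}\arg\zeta$ is a martingale. For $\delta<1$, the probability that $U$ and $V$ both visit $[0,\delta]$ is at most $C\sqrt\delta\,(1+|z|^{-p})$.
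\item[(iv)] If $z$ is an interior point and $\zeta$ runs until it hits $\partial\CK$, then the $p$-th power of the hitting point has density $\operatorname{Im}(z^p)/(\pi|y-z^p|^2)$ on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
A Brownian motion started on $\partial\CK$ leaves $\CK$ immediately, which gives (i). Part (ii) is in \cite{Bu}. The map $\zeta\mapsto\zeta^p$ takes $\CK$ to the upper half-plane, which gives (iv). It also shows that $|\zeta|$ reaches $[0,\sqrt\delta]$ with probability at most $C(\sqrt\delta/|z|)^p$. If this does not happen, the event in (iii) forces the bounded martingale $\Theta$ to come within $C\sqrt\delta$ of both $0$ and $1$. That has probability at most $C\sqrt\delta$.
\end{proof}

\begin{lemma}\label{L:wedge}
Start three independent Brownian motions from a measure that gives $w^{\otimes3}$ an integral of at most $K$. Kill them when one of the first two exceeds the third. For $\eps\in(0,1)$, the surviving mass at any time $T\in[1/K,K]$ has density at most
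\[
C_\eps\max_{i,j}|x_i-x_j|^{3/2-\eps}\prod_i\cosh x_i .
\]
\end{lemma}

\begin{proof}
The domain is the product of a line and a wedge of angle $2\pi/3$. So the probability of surviving for time $T/2$ from $x$ is at most $C\max_{i,j}|x_i-x_j|^{3/2}$ \cite{Sp}. Reverse time, and ignore the killing on $[0,T/2]$. The free density at time $T/2$ is at most $C\prod_i\cosh x_i$. H\"older's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBC} M.~Birkner, J.~Blath, M.~Capaldo, A.~Etheridge, M.~M\"ohle, J.~Schweinsberg and A.~Wakolbinger. Alpha-stable branching and beta-coalescents. \emph{Electron. J. Probab.} 10, 2005.
\bibitem{BGS} M.~Birkner, N.~Gantert and S.~Steiber. Coalescing directed random walks on the backbone of a $1+1$-dimensional oriented percolation cluster converge to the Brownian web. \emph{ALEA} 16, 2019.
\bibitem{BDE} J.~Blath, L.~D\"oring and A.~Etheridge. On the moments and the interface of the symbiotic branching model. \emph{Ann. Probab.} 39, 2011.
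\bibitem{BHO} J.~Blath, M.~Hammer and M.~Ortgiese. The scaling limit of the interface of the continuous-space symbiotic branching model. \emph{Ann. Probab.} 44, 2016.
\bibitem{BO} J.~Blath and M.~Ortgiese. The symbiotic branching model: duality and interfaces. arXiv:2002.02825.
\bibitem{Bu} D.~L.~Burkholder. Exit times of Brownian motion, harmonic majorization, and Hardy spaces. \emph{Adv. Math.} 26, 1977.
\bibitem{DP} D.~A.~Dawson and E.~A.~Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26, 1998.
\bibitem{DK} P.~Donnelly and T.~G.~Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27, 1999.
\bibitem{EF} A.~M.~Etheridge and K.~Fleischmann. Compact interface property for symbiotic branching. \emph{Stochastic Process. Appl.} 114, 2004.
\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
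\bibitem{GdH} A.~Greven and F.~den Hollander. Continuum space hierarchical Cannings process: II. Genealogies and ancestral web. arXiv:2611.17017.
\bibitem{GSW} A.~Greven, R.~Sun and A.~Winter. Continuum space limit of the genealogies of interacting Fleming-Viot processes on $\Z$. \emph{Electron. J. Probab.} 21, 2016. arXiv:1508.07169.
\bibitem{Gu} S.~Gufler. A representation for exchangeable coalescent trees and generalized tree-valued Fleming-Viot processes. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{HO} M.~Hammer and M.~Ortgiese. The infinite rate symbiotic branching model: from discrete to continuous space. arXiv:1508.07826.
\bibitem{HOV} M.~Hammer, M.~Ortgiese and F.~V\"ollering. A new look at duality for the symbiotic branching model. \emph{Ann. Probab.} 46, 2018.
\bibitem{HR} S.~C.~Harris and M.~I.~Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 2017.
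\bibitem{KM} A.~Klenke and L.~Mytnik. Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence. \emph{Probab. Theory Related Fields} 154, 2012.
\bibitem{Ku} T.~G.~Kurtz. Random time changes and convergence in distribution under the Meyer-Zheng conditions. \emph{Ann. Probab.} 19, 1991.
\bibitem{LG} J.-F.~Le Gall. Mouvement brownien, c\^ones et processus stables. \emph{Probab. Theory Related Fields} 76, 1987.
\bibitem{My} L.~Mytnik. Uniqueness for a mutually catalytic branching model. \emph{Probab. Theory Related Fields} 112, 1998.
\bibitem{Si} D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4, 1976.
\bibitem{Sp} F.~Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87, 1958.
\bibitem{Tr} R.~Tribe. Large time behavior of interface solutions to the heat equation with Fisher-Wright white noise. \emph{Probab. Theory Related Fields} 102, 1995.
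\end{thebibliography}

\end{document}
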